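\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
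\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Differential Forms on Curves with Arbitrary Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $C$ be any smooth projective curve over a complete discretely valued field with perfect residue field, presented as a separable cover of the projective line. We attach to the cover a finite tree which generalises the cluster picture of a hyperelliptic curve. From this tree we read off the N\'eron differential of the Jacobian of $C$, and we construct a basis for the integral differentials on a regular model. No assumption is made on the reduction of $C$, on the degree of the cover or on the residue characteristic.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field with valuation ring $R$, uniformiser $\pi$ and valuation $v$, where $v(\pi)=1$. The residue field $k$ is algebraically closed of any characteristic $p\ge0$; for perfect $k$ see Remark \ref{rem:tau}.

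Let $C/K$ be a smooth, projective, geometrically connected curve of genus $g\ge1$. Fix a separable map $x\colon C\to\PP^1_K$ of degree $n$ and put $F=K(x)$. Vector bundles on the projective line split, so $K(C)$ has an $F$-basis $b_0=1,b_1,\dots,b_{n-1}$ with
\[
x_*\cO_C=\bigoplus_{j=0}^{n-1}\cO(-d_j\infty)\,b_j,\qquad d_0=0,\quad d_1,\dots,d_{n-1}\ge1 .
\]
If $(b_j^*)$ is the dual basis for the trace, then the forms
\[
\omega_{ij}=x^i\,b_j^*\,dx\qquad(1\le j\le n-1,\ 0\le i\le d_j-2)
\]
are a basis for $H^0(C,\Omega_{C/K})$. We write $\omega$ for their exterior product.

For $y^n=f(x)$, with $f$ separable and $n\ne0$ in $K$, one can take $b_j=y^j$ and $d_j=\lceil j\deg f/n\rceil$. This gives $\omega_{ij}=x^i\,dx/(ny^j)$. For a smooth plane curve of degree $n$ whose equation is monic of degree $n$ and separable in $y$, one can take $b_j=y^j$ and $d_j=j$.

Let $\cX/R$ be a regular model of $C$ and $\omega_{\cX/R}$ its dualising sheaf. The lattice $H^0(\cX,\omega_{\cX/R})$ does not depend on the choice of $\cX$. We consider two problems.
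\begin{enumerate}
\item Find $\lambda_C\in K$ such that $\lambda_C\,\omega$ is a basis for $\det H^0(\cX,\omega_{\cX/R})$.
\item Find a basis for $H^0(\cX,\omega_{\cX/R})$ without constructing $\cX$.
\end{enumerate}
Building on work of Kausz \cite{Kausz}, Kunzweiler \cite{Kun} solved both for semistable hyperelliptic curves with $p\neq2$, in terms of the cluster pictures of \cite{DDMM}. Here we treat all curves.

\subsection{Motivation}

The number $\lambda_C$ is the local correction needed to compute the period in the Birch and Swinnerton-Dyer conjecture for the Jacobian of $C$. It is needed at every prime, including the small primes where the reduction tends to be wild.

Several extensions of \cite{Kun} are known. Dokchitser \cite{Dok} gives a basis for $\Delta_v$-regular curves. Muselli \cite{Mus1} gives one for hyperelliptic curves with almost rational cluster picture, under a further condition if $p=2$, and constructs regular models of all hyperelliptic curves for $p\ne2$ in \cite{Mus2}. Kunzweiler and Wewers \cite{KW} give an algorithm for $y^n=f(x)$ with $p\nmid n$, by a method that also applies to covers whose monodromy group has order prime to $p$. Liu \cite{Liu26} determines the N\'eron differential in any residue characteristic for curves of genus $2$ with more than one minimal Weierstrass model. Each of these results restricts the shape of the equation or the ramification.

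From \cite{KW} we take the idea of normalising a regular model of the line and settling for rational singularities. Our formula has the shape of Horikawa's formula for the canonical resolution of a double cover \cite{Hor}; see \cite[Appendix A]{Lie} for characteristic $2$. For double covers and tame cyclic covers \cite[\S3]{EV}, the direct image of the structure sheaf is built from line bundles on every regular model of the base. This fails for general covers. Our main task is to show that it becomes true after finitely many blow-ups, and to give a numerical rule for where to blow up.

\subsection{Results}

The definitions are given in Section \ref{sec:cluster}. They involve only valuations of $K(x)$ and characteristic polynomials of elements of $K(C)$. The notation is as follows.
\begin{center}
\begin{tabular}{ll}
$\Sigma$ & the cluster picture, a tree of discrete valuations $v_\xi$ of $F$\\
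$o$ & the root of $\Sigma$, which is the Gauss valuation\\
$t_j(\xi)$ & the largest value of $v_\xi$ on $b_j+Fb_{j-1}+\dots+Fb_0$\\
$s_{\xi,j}$ & an element at which this value is attained\\
$m_j(\xi)$ & the increment of $\fl{t_j}$ at $\xi$\\
$N_\xi,\ \kappa_\xi$ & the orders of $\pi$ and of $dx$ at $\xi$
\end{tabular}
\end{center}
We put $\binom m2=m(m-1)/2$ for all $m\in\ZZ$.

\begin{thm}\label{thm:lambda}
The cluster picture $\Sigma$ is finite. If $\tau$ is the length of the torsion submodule of $H^1(\cX,\cO_\cX)$, then
\begin{equation}\label{eq:main}
v(\lambda_C)+\tau=\sum_{j=1}^{n-1}\Biggl((d_j-1)\fl{t_j(o)}+\sum_{\xi\in\Sigma\setminus\{o\}}\binom{m_j(\xi)}{2}\Biggr).
\end{equation}
\end{thm}

\begin{rem}\label{rem:tau}
By \cite[Th\'eor\`eme 7.2.1]{Ray}, $\tau=0$ unless $p>0$ divides the multiplicities of all components of $\cX_k$. So $\tau=0$ if $C$ is semistable, if $C(K)\ne\emptyset$, or if $p\nmid n$.

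For the period one does not need to know $\tau$. Let $\mathcal J$ be the N\'eron model of the Jacobian. By \cite[Theorem 3.1]{LLR}, the kernel and cokernel of $H^1(\cX,\cO_\cX)\to\operatorname{Lie}\mathcal J$ have the same length. Hence, if $e$ is the right hand side of \eqref{eq:main}, then $\pi^e\omega$ is a N\'eron differential in all cases.

If $k$ is only perfect, the theorem applies over the completion of the maximal unramified extension. This base change preserves regular models, $v(\lambda_C)$ and $\tau$.
\end{rem}

For a non-zero form $\eta\in H^0(C,\Omega_{C/K})$ put
\[
e(\eta)=\max_{\xi\in\Sigma,\ 0\le j<n}\left\lceil\frac{\fl{t_j(\xi)}-\kappa_\xi-v_\xi\bigl(\Tr(s_{\xi,j}\,\eta/dx)\bigr)}{N_\xi}\right\rceil .
\]
In Section \ref{sec:basis} we expand these traces at a centre of $\xi$. The coefficients are linear forms $\ell$ in $\eta$, called \emph{Taylor coefficients}, and $e(\eta)=-\min_\ell v(\ell(\eta))$.

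\begin{thm}\label{thm:basis}
The form $\pi^e\eta$ lies in $H^0(\cX,\omega_{\cX/R})$ if and only if $e\ge e(\eta)$.

Number the $\omega_{ij}$ as $\omega_0,\dots,\omega_{g-1}$. Inductively, let $\eta_r$ be the unique form in $\omega_r+\sum_{i<r}K\omega_i$ on which $\ell_0,\dots,\ell_{r-1}$ vanish, put $e_r=e(\eta_r)$, and choose a Taylor coefficient $\ell_r$ with $v(\ell_r(\eta_r))=-e_r$. Then the forms $\mu_r=\pi^{e_r}\eta_r$ are an $R$-basis for $H^0(\cX,\omega_{\cX/R})$.
\end{thm}

The forms $\eta_r$ take the place of the products $\prod_i(x-z_{\fs_i})\,dx/2y$ in \cite{Kun}. In general they are found by solving linear equations. For $y^n=f(x)$ with $p\nmid n$ we obtain a basis of products for arbitrary reduction (Corollary \ref{cor:tame}). The next example shows that this fails for $p\mid n$.

\begin{ex}\label{ex:picard}
Let $p=3$ and $v(3)=4$, and let $C$ be the curve of genus $3$ given by
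\[
y^3=f(x)=1-x^2+(\pi-1)x^4 .
\]
The plane model is regular at the cusps of its special fibre above $x=\pm1$, so $C$ is not semistable. The cluster picture consists of the Gauss valuations of six discs (Example \ref{ex:picard2}).
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\text{disc}&R&\pm1+\pi R&\pi R&\pi^2R&\pi^3R\\\hline
(t_1,t_2)&(0,0)&(\frac13,\frac23)&(\frac23,\frac43)&(\frac43,\frac83)&(2,4)\\
(m_1,m_2)&&(0,0)&(0,1)&(1,1)&(1,2)\\
\kappa&0&1&1&2&3
\end{array}
\]
Since $(0,1)\in C(K)$, Theorem \ref{thm:lambda} gives $v(\lambda_C)=1$.

Now let $\eta=(\alpha+\beta x+\gamma y)\,dx/3y^2$. In Theorem \ref{thm:basis} the root imposes $\alpha,\beta,\gamma\in R$. The only further condition comes from the last column with $s_{\xi,2}=(y-1)^2$, and reads $v(\alpha-2\gamma)\ge1$. So a basis is
\[
\pi\,\frac{dx}{3y^2},\qquad x\,\frac{dx}{3y^2},\qquad (y-1)\,\frac{dx}{3y^2}.
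\]
This lattice has no basis consisting of forms $h(x)\,dx/y^j$.
\end{ex}

\subsection{Outline}
Section \ref{sec:cluster} defines the cluster picture of a cover and makes it explicit for superelliptic curves. Section \ref{sec:finite} shows that it is finite; the proof gives no bound for its size. Theorem \ref{thm:lambda} is proved in Section \ref{sec:det}, and Theorem \ref{thm:basis} is deduced in Section \ref{sec:basis}.

\section{Cluster Pictures}\label{sec:cluster}

Let $V$ be a valuation of $F$, and let $s\in K(C)$ have characteristic polynomial $T^n+c_1T^{n-1}+\dots+c_n$ over $F$. We put
\begin{equation}\label{eq:spectral}
V(s)=\min_i V(c_i)/i .
\end{equation}
This is the smallest value that an extension of $V$ takes on $s$, so it satisfies the ultrametric inequality. We write $F_j=Fb_0+\dots+Fb_j$ and $F_{-1}=0$, and we denote fractional parts by $\{\cdot\}$.

\begin{defs}
\begin{enumerate}[(i)]
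\item A \emph{line model} is a scheme obtained from $\PP^1_R$ by finitely many blow-ups of closed points. We write $E_\infty$ for the closure of $x=\infty$, and $v_E$ for the valuation of $F$ with value group $\ZZ$ attached to a prime divisor $E$.

\item A \emph{vertex} is either the root $o$ or a closed point $Q$ of a line model. Points with the same local ring $A_Q\subset F$ are identified. Let $E_o$ be the special fibre of $\PP^1_R$ and $E_Q$ the exceptional curve of the blow-up of $Q$. The \emph{children} of a vertex $\xi$ are the closed points of $E_\xi$. We put $v_\xi=v_{E_\xi}$ and $N_\xi=v_\xi(\pi)$. A point is \emph{free} if it lies on only one vertical component.

\item For a prime divisor $E$ put
\[
t_j(E)=\max\{v_E(s)\mid s\in b_j+F_{j-1}\}\in\tfrac1{n!}\ZZ,
\]
and let $t_j(\xi)=t_j(E_\xi)$. The maximum exists because the integral closure in $K(C)$ of the ring of $v_E$ is finite over that ring.

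\item On each line model put $L_j=\sum_E\fl{t_j(E)}E$. Its horizontal part is $-d_jE_\infty$. The \emph{increments} at $Q$ are
\[
m_j(Q)=\fl{t_j(Q)}-\sum_{E\ni Q}\fl{t_j(E)},
\]
where $E$ runs over the one or two curves through $Q$ that are vertical or equal to $E_\infty$.

\item Let $Q$ be a child of $\xi$. By \emph{parameters} at $Q$ we mean generators $(u,w)$ of the maximal ideal of $A_Q$ such that $u$ is an equation for $E_\xi$. For $h\in F^\times$ let $V_Q(h)=(a,b)$, where $a=v_\xi(h)$ and $b$ is the order at $Q$ of $(h/u^a)|_{E_\xi}$. This is a valuation for the lexicographic order. With $h_j$ a local equation for $L_j$ at $Q$, the \emph{sizes} of $Q$ are
\[
\sigma_j(Q)=\sup\bigl\{\sigma\bigm| V_Q(s/h_j)=(\{t_j(\xi)\},\sigma)\text{ for some }s\in b_j+F_{j-1}\bigr\}.
\]

\item A point $Q$ is \emph{proper} if $\sigma_j(Q)\ge1$ for some $j$. The \emph{cluster picture} $\Sigma$ is the smallest set of vertices that contains $o$ and all proper children of its elements.
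\end{enumerate}
\end{defs}

The order $\kappa_E$ of $dx$ along $E$, as a section of the dualising sheaf of a line model, is given by $\kappa_{E_o}=0$, $\kappa_{E_\infty}=-2$ and $\kappa_{E_Q}=1+\sum_{E\ni Q}\kappa_E$. We put $\kappa_\xi=\kappa_{E_\xi}$.

If $b_j=y^j$, then $t_j(E)$ is the largest value of $v_E$ on monic polynomials in $y$ of degree $j$. These are the numbers that describe triangular integral bases in the work of Okutsu. They are computed by the algorithms of MacLane, Montes and Stainsby; see \cite{Sta}. In two cases there is a simple expression.

\begin{lem}\label{lem:super}
Let $C$ be given by $y^n=f(x)$ with $b_j=y^j$, and let $E$ be vertical.
\begin{enumerate}
\item If $p\nmid n$, then $t_j(E)=j\,v_E(f)/n$. The element $y^j$ attains both $t_j$ and $\sigma_j$.
\item If $n=p$ and $K$ has characteristic $0$, then
\[
t_j(E)=\frac jp\,\min\Bigl\{\,\sup_{h\in F}v_E(f-h^p),\ v_E(f)+\frac{p}{p-1}v_E(p)\Bigr\}.
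\]
\end{enumerate}
\end{lem}

\begin{proof}
1. The projection to an eigenspace of the Galois group has coefficients in $R$. Hence it does not decrease $v_E$ or $V_Q$.

2. Work over the completion $\hat F$ of $F$ at $v_E$. The differences of the $p$-th roots $y_i$ of $f$ all have valuation $\delta=v_E(f)/p+v_E(p)/(p-1)$. So $\min_iv_E(y_i-h)=\min\{\delta,v_E(f-h^p)/p\}$, which is the case $j=1$. Clearly $t_j\ge jt_1$.

Conversely, let $\phi\in F[T]$ be monic of degree $j<p$. Some $y_i$ satisfies $v_E(y_i-\gamma)\le\delta$ for all roots $\gamma$ of $\phi$. The smallest disc containing $y_i$ and $\gamma$ then contains all $p$-th roots of $f$, so it is Galois stable. It therefore contains the mean of the conjugates of $\gamma$, as there are fewer than $p$ of them. This mean lies in $\hat F$. Thus $v_E(y_i-\gamma)\le t_1$, and $v_E(\phi(y_i))\le jt_1$.
\end{proof}

\begin{rem}
Let $n=2\ne p$, and suppose that the roots of $f$ lie in $R$. By Lemma \ref{lem:super}, the point given by a disc $z+\pi^rR$ with $r\ge1$ has size $|\fs|/2$, where $\fs$ is the set of roots in the disc. The remaining child of each disc is not proper. So $\Sigma$ is the tree of discs containing at least two roots, as in \cite{Kausz}.

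A cluster $\fs$ of relative depth $\delta_\fs$ gives a chain of $\delta_\fs$ vertices. Along it $m_1=|\fs|/2$ if $|\fs|$ is even, and $m_1$ alternates between $(|\fs|\pm1)/2$ if $|\fs|$ is odd. For even $\delta_\fs$ the chain therefore contributes $\delta_\fs(|\fs|-2)|\fs|/8$ or $\delta_\fs(|\fs|-1)^2/8$ to \eqref{eq:main}. These are the terms of the formula in \cite{Kun}.
\end{rem}

\begin{ex}\label{ex:picard2}
We verify the table in Example \ref{ex:picard}. Suppose that $V_Q(f-h^3)$ is less than $V_Q(f)+\frac32V_Q(3)$ and is not in $3\ZZ^2$. Then $V_Q(y-h)=\frac13V_Q(f-h^3)$ has order $3$ modulo $\ZZ^2$, so $(y-h)^j$ attains $t_j$ and $\sigma_j(Q)$.

This applies with a constant $h$ to every child of the root. Since $\bar f'=x-x^3$, the children $x=0,\pm1$ have sizes $(\frac23,\frac43)$, and the others are not proper. Taking $h=-1$ shows that $\pm1+\pi R$ have no proper children. Taking $h=1$ shows that $\pi^{r+1}R$ is the only proper child of $\pi^rR$ for $r=1,2$, and that the non-free child of $\pi^3R$ is not proper.

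Finally, put $x=\pi^3X$ and $y=1+\pi^2Y$. The equation reduces to $Y^3+cY=-X^2$ with $c\ne0$, which is \'etale over the affine line. So the free children of $\pi^3R$ have sizes $0$.
\end{ex}

\section{Finiteness of the Cluster Picture}\label{sec:finite}

\begin{thm}\label{thm:finite}
The cluster picture $\Sigma$ is finite.
\end{thm}

The strategy is to twist the structure sheaf by real divisors. Along an infinite chain of proper points, the twists for which the flag $(F_j)$ degenerates would form a set of positive measure. A computation of Euler characteristics will show that they form a null set.

We use desingularisation, embedded resolution and elimination of indeterminacy for arithmetic surfaces \cite[Chapters 8 and 9]{Liu}. If $\rho$ and $\psi$ are composable proper morphisms and the fibres of $\rho$ have dimension at most one, then for coherent $\cM$ we have the Leray sequence
\begin{equation}\label{eq:leray}
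0\to R^1\rho_*(\psi_*\cM)\to R^1(\rho\psi)_*\cM\to\rho_*R^1\psi_*\cM\to0 .
\end{equation}
If $\rho$ is the blow-up of a regular closed point with exceptional curve $E$, then
\begin{equation}\label{eq:binom}
\len\bigl(\cO/\rho_*\cO(mE)\bigr)+\len R^1\rho_*\cO(mE)=\binom m2\qquad(m\in\ZZ).
\end{equation}
Here the first term vanishes for $m\ge0$ and the second for $m\le1$.

A \emph{twist} is a sum $D=\sum a_i\dv(f_i)$ with $a_i\in\RR$ and $f_i\in F^\times$. It defines real divisors, compatible with pull-back, on all normal models of $\PP^1_K$ and of $C$. Let $\cP$ be a line model and $\cY$ its normalisation in $K(C)$. Let $\cE^D$ be the direct image of $\cO_\cY(\fl D)$ on $\cP$. It is reflexive, hence locally free.

By \eqref{eq:spectral}, $s$ is a local section of $\cE^D$ if and only if all $\dv(c_i)+iD$ are effective there. This condition is preserved by pull-back from the regular surface $\cP$. So $\cE^D$ is also the direct image of $\cO(\fl D)$ from any normal model dominating $\cY$. Put
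\[
\cE_j^D=\cE^D\cap F_j,\qquad \cK_j^D=\cE^D/\cE_j^D,\qquad \cG_j^D=\cE_j^D/\cE_{j-1}^D,
\]
\[
L_j^D=\sum_E\fl{t_j(E)+v_E(D)}\,E .
\]
These sheaves are torsion free. The coefficient of $b_j$ embeds $\cG_j^D$ into $\cO(L_j^D)$ with cokernel of finite length. Let $c^D(Q)$ be the sum over $j$ of these lengths at $Q$. Define $m_j^D(Q)$ by requiring that $L_j^D$ becomes $\rho^*L_j^D+m_j^D(Q)E_Q$ on the blow-up $\rho$ of $Q$. Thus $m^0_j=m_j$.

Since $\cG_j^D$ is the kernel of $\cK_{j-1}^D\to\cK_j^D$, it is reflexive wherever $\cK_{j-1}^D$ is locally free. Hence
\begin{equation}\label{eq:refl}
\cG_j^D=\cO(L_j^D)\quad\text{at every point where $\cK_{j-1}^D$ is locally free.}
\end{equation}

We call $Q$ \emph{$D$-flat} if all $\cK_j^D$ are locally free at $Q$. In that case $c^D(Q)=0$. We call $Q$ \emph{$D$-rational} if $(R^1\rho_*\cE^D)_Q=0$ for every sequence $\rho$ of blow-ups. By \eqref{eq:leray}, the descendants of a $D$-rational point are $D$-rational. Both properties depend only on $D$ near $Q$.

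\begin{lem}\label{lem:blowup}
Let $Q$ be $D$-rational.
\begin{enumerate}
\item We have $c^D(Q)=\sum_j\binom{m_j^D(Q)}2+\sum_{Q'}c^D(Q')$, where $Q'$ runs over the children of $Q$.
\item If $\cK_j^D$ is locally free at $Q$, then it is locally free at every child of $Q$.
\item If $\cK_{j-1}^D$ is locally free at $Q$ and $\cK_j^D$ is not, then $m_j^D(Q)\ge1$.
\end{enumerate}
In particular, if $Q$ is also $D$-flat, then $m_j^D\in\{0,1\}$ at $Q$ and at all its descendants.
\end{lem}

\begin{proof}
We work over $A_Q$ and omit $D$. A prime denotes the corresponding object on the blow-up $\rho$ of $Q$.

1. For $\mathcal F=\cE_j$ or $\cG_j$ put $\chi(\mathcal F)=\len(\rho_*\mathcal F'/\mathcal F)-\len R^1\rho_*\mathcal F'$. This is additive, so $\sum_j\chi(\cG_j)=\chi(\cE)=0$. By \eqref{eq:binom},
\[
\chi(\cG_j)=\len\bigl(\cO(L_j)/\cG_j\bigr)-\len\bigl(\cO(L_j')/\cG_j'\bigr)-\binom{m_j(Q)}2 .
\]

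2. The inclusions $\cK_j\subset\rho_*\cK_j'\subset\rho_*(\cK_j')^{\vee\vee}\subset\cK_j^{\vee\vee}$ are equalities. Moreover $R^1\rho_*\cK_j'$ is a quotient of $R^1\rho_*\cE'=0$. So the finite length sheaf $(\cK_j')^{\vee\vee}/\cK_j'$ has no sections and is zero.

3. By \eqref{eq:refl}, $\cG_j=\cO(L_j)$. A generator of it lies in $\fm_Q\cK_{j-1}$, since the quotient $\cK_j$ is not free. It therefore lifts to some $s\in\fm_Q\cE$. Then $s\in F_j$ and $v_Q(s)+v_Q(D)\ge1$, which gives $m_j(Q)\ge1$.

The last assertion follows from part 1, because $c^D(Q)=0$ and all terms are non-negative.
\end{proof}

We say that a real divisor on a regular surface is \emph{small} at a closed point $P$ if its fractional part near $P$ has the form $\theta U+H$. Here $U$ is a regular curve through $P$, $0\le\theta<1$, and $H\ge0$ does not contain $U$ and satisfies $(H\cdot U)_P<1$. A divisor whose support has strict normal crossings is small everywhere. The next lemma is an elementary case of inversion of adjunction.

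\begin{lem}\label{lem:small}
Let $\cX$ be a regular model of $C$. Suppose that $\cY\dashrightarrow\cX$ is defined at the points above $Q$, and that $D$ is small at their images. Then $Q$ is $D$-rational.
\end{lem}

\begin{proof}
Let $\psi$ be the blow-up of a point $P$ at which $D$ is small, with exceptional curve $E$. Let $\mu\le(H\cdot U)_P$ be the multiplicity of $H$ at $P$. Writing $U'$ and $H'$ for the strict transforms, we have
\[
\fl{\psi^*D}=\psi^*\fl D+\fl{\theta+\mu}E,\qquad\{\psi^*D\}=\theta U'+\{\theta+\mu\}E+H' .
\]
We claim that $\psi^*D$ is small at every point of $E$. Since $H'\cdot E=\mu<1$, we can use $E$ as the regular curve, except at $E\cap U'$ when $\theta+\mu\ge1$. There we use $U'$, and the intersection number is $(\theta+\mu-1)+(H\cdot U)_P-\mu<1$.

As $\fl{\theta+\mu}\in\{0,1\}$, induction with \eqref{eq:binom} and \eqref{eq:leray} gives the following. For any sequence of blow-ups $\cX'\to\cX$, the first direct image of $\cM=\cO_{\cX'}(\fl D)$ on $\cX$ vanishes wherever $D$ is small.

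Now let $\rho\colon\cP'\to\cP$ be a sequence of blow-ups, and choose $\cX'$ so that it maps to $\cP'$. Replace $\cY$ by the normalised graph of $\cY\dashrightarrow\cX$; this changes nothing above a neighbourhood of $Q$. By \eqref{eq:leray} for $\cX'\to\cY\to\cX$, the first direct image of $\cM$ on $\cY$, which has finite length, vanishes above $Q$. Hence the first direct image on $\cP$ vanishes at $Q$. By \eqref{eq:leray} for $\cX'\to\cP'\to\cP$, it contains $R^1\rho_*\cE^D$.
\end{proof}

\begin{lem}\label{lem:improper}
Let $(u,w)$ be parameters at $Q$, and consider the condition
\begin{itemize}
\item[\rm(R)] there is $\varepsilon\in(0,1/n!)$ such that $Q$ is $(\alpha\dv u+\varepsilon\dv w)$-rational for all $\alpha\in\RR$.
\end{itemize}
\begin{enumerate}
\item If {\rm(R)} holds and $Q$ is $(\alpha\dv u)$-flat for all $\alpha$, then $Q$ is not proper.
\item Let $Q$ be free and let $\cX$ be a regular model of $C$ that maps to $\PP^1_R$. Suppose that $\cY\dashrightarrow\cX$ is defined at the points above $Q$ and sends them to regular points of $(\cX_k)_{\rm red}$. Then {\rm(R)} holds.
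\end{enumerate}
\end{lem}

\begin{proof}
1. Let $E$ be the curve $u=0$. After dividing $b_j$ by $h_j$ we have $L_j=0$ near $Q$. Suppose that $s\in b_j+F_{j-1}$ satisfies $V_Q(s)\ge(t_j(E),1)$.

Let $Q_1=Q$, and let $Q_{l+1}$ be the child of $Q_l$ on the strict transform of $E$. Then $v_{Q_l}(u)=l$ and $v_{Q_l}(w)=1$. If $h\in F$ has $V_Q(h)=(a,b)$, then $v_{Q_l}(h)=la+b$ for large $l$. By \eqref{eq:spectral} we can therefore fix $l$ with $v_{Q_l}(s)\ge l\,t_j(E)+1$. Put
\[
D=\bigl(1-t_j(E)-\varepsilon/l\bigr)\dv u+\varepsilon\dv w .
\]
Since $\varepsilon<1/n!$, the second summand affects neither $\cE^D$ nor $L_j^D$ at $Q$. So $Q$ is $D$-flat and $D$-rational, and $L_j^D=0$ near $Q$. By Lemma \ref{lem:blowup}, the coefficient of $E_{Q_l}$ in $L_j^D$ is $\sum_{i\le l}m_j^D(Q_i)\le l$. But it is at least $\fl{v_{Q_l}(s)+v_{Q_l}(D)}\ge l+1$, a contradiction.

2. The curve $w=0$ through $Q$ is horizontal. Let $h$ be a local equation for its image in $\PP^1_R$. Near $Q$, each twist in (R) equals $a\dv\pi+\varepsilon\dv h$ for some $a\in\RR$. The function $h$ is regular at the finitely many points of $\cX$ in question. There this twist is a real multiple of the reduced special fibre plus $\varepsilon$ times a fixed effective horizontal divisor. So for $\varepsilon$ close to $0$ it is small for all $a$, and Lemma \ref{lem:small} applies.
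\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By K\"onig's lemma it suffices to prove two claims.

\medskip\noindent
\textbf{Claim 1:} Every vertex $\xi$ has only finitely many proper children.

Almost all $Q\in E_\xi$ are free, and $\cY$ and $(\cY_k)_{\rm red}$ are regular above almost all of them. For these, (R) holds by Lemma \ref{lem:improper}, part 2, applied to a desingularisation of $\cY$. Fix $u$ with $v_\xi(u)=1$. At points where $u$ is an equation for $E_\xi$, flatness for $\alpha\dv u$ depends only on $\fl{n!\,\alpha}$ modulo $n!$. A torsion free sheaf on $\cP$ is locally free outside a finite set. So part 1 of the lemma applies to almost all $Q$.

\medskip\noindent
\textbf{Claim 2:} There is no infinite sequence $Q_1,Q_2,\dots$ of proper points, each a child of the previous one.

Suppose there is one. The union of the $A_{Q_l}$ is a valuation ring $V$ of $F$ \cite[Lemma 12]{Abh}. The points above $Q_l$ are the centres of the finitely many extensions $W$ of $V$ to $K(C)$, and each $W$ is the union of the local rings at its centres. Hence, for a given model $\cX$ and all large $l$, the map $\cY\dashrightarrow\cX$ is defined at the points above $Q_l$ and sends them to the centres of the $W$ on $\cX$.

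We first find $f_1,\dots,f_r\in F^\times$, with $r\le2$, such that the twists $D_a=\sum a_i\dv f_i$ for $a\in\RR^r$ have the following properties.
\begin{enumerate}[(a)]
\item For all large $l$, the point $Q_l$ is $D_a$-rational for every $a$.
\item For infinitely many $l$, called \emph{admissible}, (R) holds at $Q_l$ for some parameters $(u_1,u_2)$, and $f_1,\dots,f_r$ are units times monomials in $u_1,\dots,u_r$ with non-singular exponent matrix.
\item $\max_iv_{Q_l}(f_i)$ tends to infinity with $l$.
\end{enumerate}

\emph{Case 1: almost all $Q_l$ are free, or almost all are not.} We take $r=2$. After discarding finitely many points, there are two transversal regular curves $f_1=0$ and $f_2=0$ through $Q_1$ whose total transform has two branches at every $Q_l$. If the points are not free, these are the two vertical components.

If the points are free, let $(u,w)$ be parameters at $Q_1$ and put $A=A_{Q_1}$. Then the $Q_l$ lie on the strict transforms of a formal curve $\hat w=w-\sum_{i\ge1}z_iu^i=0$ with $z_i\in R$. The discrete valuation ring $\hat A/(\hat w)$ is finite over $R$. The image of $A$ in it is a dense $R$-submodule, so it is the whole ring. Hence $(\hat w)$ is generated by an element $f_2$ of $A$, and we take $f_1=u$.

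In both situations (c) holds, and the exponent matrices lie in $\mathrm{GL}_2(\ZZ)$. Choose $\cX$ on which the union of the supports of $\dv f_1$ and $\dv f_2$ has strict normal crossings. Lemma \ref{lem:small} gives (a). It also gives (b), since the twists in (R) agree near $Q_l$ with twists $D_a$.

\emph{Case 2: infinitely many $Q_l$ are free and infinitely many are not.} We take $r=1$ and $f_1=\pi$. The multiplicity $N_{Q_l}$ never decreases and it increases at every non-free point, which gives (c).

No horizontal curve has strict transforms through all $Q_l$, for otherwise embedded resolution would make almost all $Q_l$ free. So every $h\in F^\times$ is a unit times a power of the first parameter at some free $Q_l$. Thus the value groups of $V$ and of the $W$ have rational rank one.

Take a regular model $\cX$ that maps to $\PP^1_R$ and whose special fibre has strict normal crossings. If some $W$ is centred at a crossing point, the values of the two local equations have rational ratio. By the Euclidean algorithm, finitely many blow-ups move the centre off the crossing points. So we may assume that all $W$ are centred at regular points of $(\cX_k)_{\rm red}$. Now (a) follows from Lemma \ref{lem:small}. Property (b) holds for the free $Q_l$ with $l$ large, by Lemma \ref{lem:improper}, part 2.

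\smallskip
We finish both cases together. For large $l$, let $S_l\subset(\RR/\ZZ)^r$ be the set of $a$ for which $Q_l$ is not $D_a$-flat. By Lemma \ref{lem:blowup}, part 2, we have $S_{l+1}\subset S_l$.

Let $l$ be admissible, and write $D_a=\sum_{i\le r}\alpha_i\dv u_i$ near $Q_l$. The map $a\mapsto\alpha$ is a surjective endomorphism of $(\RR/\ZZ)^r$, so it preserves Haar measure. As $Q_l$ is proper, $S_l$ is non-empty by Lemma \ref{lem:improper}. Flatness at $Q_l$ depends only on the $\fl{n!\,\alpha_i}$, so $S_l$ has measure at least $(n!)^{-r}$. Therefore $S=\bigcap_lS_l$ has positive measure.

Let $a\in[0,1)^r$ represent a point of $S$. By Lemma \ref{lem:blowup}, part 2, the least $j$ for which $\cK_j^{D_a}$ is not locally free at $Q_l$ is eventually independent of $l$. For this $j$ and large $l$, part 3 gives $m_j^{D_a}(Q_l)\ge1$. By part 1, the sum of the $\binom{m_j^{D_a}(Q_l)}2$ over $l$ is finite. So there is $l_0$ with $m_j^{D_a}(Q_l)=1$ for all $l\ge l_0$. It follows that the integers
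\[
\Bigl\lfloor t_j(Q_l)+\sum_ia_i\,v_{Q_l}(f_i)\Bigr\rfloor\qquad(l\ge l_0)
\]
are determined by $j$, by $l_0$ and by the divisor $L_j^{D_a}$ near $Q_{l_0}$.

There are only countably many possibilities for these data. Prescribing the $l$-th integer confines $a$ to a set of measure at most $1/\max_iv_{Q_l}(f_i)$. By (c), each possibility therefore confines $a$ to a null set. So $S$ is a null set, a contradiction.
\end{proof}

\section{A Basis for $\det H^0(\cX,\omega_{\cX/R})$}\label{sec:det}

We first show that nothing beyond a non-proper point contributes. Theorem \ref{thm:lambda} then follows from a computation with line bundles. The last step of the next proof is modelled on the deformation argument for rational singularities in \cite{Elk}.

\begin{prop}\label{prop:stop}
A point $Q$ that is not proper is $0$-flat and $0$-rational.
\end{prop}

\begin{proof}
Let $A=A_Q$, with maximal ideal $\fm$ and parameters $(u,w)$, and let $E$ be the curve $u=0$. Divide $b_j$ by $h_j$, so that $L_j=0$ near $Q$, and write $t_j=t_j(E)$. For $a\in\RR$ put $\cE(a)=\cE^{-a\dv u}$, and let $B^a$ be its stalk at $Q$. By \eqref{eq:spectral}, all $s\in B^a$ satisfy $V_Q(s)\ge(a,0)$.

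\medskip\noindent
\textbf{Claim 1:} There are $s_j\in B^{t_j}\cap(b_j+F_{j-1})$ such that, for every $a$, the elements $s_j^{(a)}=u^{\lceil a-t_j\rceil}s_j$ form a basis of $B^a$. In particular, $Q$ is $0$-flat.

Suppose that $s_0^{(a)},\dots,s_{j-1}^{(a)}$ are part of a basis for every $a$. Then $s_j$ exists by \eqref{eq:refl}, applied with $a=t_j$. Note that $v_E(s_i)=t_i$, so $a\le v_E(s_i^{(a)})<a+1$. For $z_i\in A$ we have the implication
\begin{equation}\label{eq:star}
V_Q\Bigl(\sum_{i\le j}z_is_i^{(a)}\Bigr)\ge(a,1)\quad\Longrightarrow\quad z_i\in\fm\ \text{ whenever }v_E(s_i^{(a)})=a .
\end{equation}
Indeed, terms with $z_i\in\fm$ or $v_E(s_i^{(a)})>a$ have value at least $(a,1)$ and can be dropped. If any terms remain, let $i$ be the largest index and divide by $z_iu^{a-t_i}$. This gives an element of $b_i+F_{i-1}$ of value at least $(t_i,1)$, and $Q$ would be proper.

It remains to show that $s_0^{(a)},\dots,s_j^{(a)}$ are linearly independent modulo $\fm B^a$. Otherwise $\sum z_is_i^{(a)}=us+ws'$ with $s,s'\in B^a$, where the $z_i$ are units or zero and not all zero. Let $a'<a+1$ be the least $v_E(s_i^{(a)})$ with $z_i\ne0$. Then $s_i^{(a)}=s_i^{(a')}$ whenever $z_i\ne0$. As $v_E(us)>a'$, we get $s'\in B^{a'}$, and so $V_Q(us+ws')\ge(a',1)$. This contradicts \eqref{eq:star} for $a'$.

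\medskip\noindent
\textbf{Claim 2:} If $s\in K(C)$ satisfies $V_Q(s)\ge(a,0)$, then $v_E(s-s')>a$ for some $s'\in B^a$.

Write $s=\sum z_is_i^{(a)}$ with $z_i\in F$. By Claim 1, $v_E(z_i)\ge0$. We may change $s$ by elements with $v_E>a$. So we may assume that only indices with $v_E(s_i^{(a)})=a$ occur and that all $z_i$ lie in $w^{-r}A$, with $r\ge0$ as small as possible. If $r\ge1$, then \eqref{eq:star} applied to $w^rs$ gives $w^rz_i\in(u,w)$, and $r$ can be lowered. Hence $r=0$.

\medskip\noindent
\textbf{Claim 3:} $H^1(\cP',\cE(0))=0$ for every sequence of blow-ups $\cP'\to\Spec A$.

Let $\cY'$ be the normalisation of $\cP'$ in $K(C)$. Let $Z$ be the reduced divisor of $u$ on $\cY'$, and let $N$ be a common multiple of the multiplicities of $\dv u$ on $\cY'$. Fix $a\in\frac1N\ZZ$ and put $a^+=a+\frac1N$. For a local section $s$ of $\cE(a)$, the function $s^N/u^{Na}$ is regular, and it vanishes on $Z$ exactly when $s$ is a section of $\cE(a^+)$. So a global section $\gamma$ of $\cE(a)/\cE(a^+)$ defines a function $\gamma^N/u^{Na}$ on $Z$, which is zero only if $\gamma=0$.

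Let $s$ represent $\gamma$ at the closed point of the strict transform of $E$. That point is the centre of $V_Q$, so $V_Q(s)\ge(a,0)$. Choose $s'\in B^a=H^0(\cP',\cE(a))$ by Claim 2. Then $(\gamma-s')^N/u^{Na}$ vanishes on the components of $Z$ that dominate $E$. The other components are projective curves contained in fibres of $\cY'\to\Spec B^0$. Each such fibre is connected and meets a component that dominates $E$. Hence the function vanishes on $Z$, and $\gamma=s'$.

It follows that $H^1(\cE(a^+))\to H^1(\cE(a))$ is injective for every $a\in\frac1N\ZZ$. Since $\cE(1)=u\,\cE(0)$, multiplication by $u$ is injective on $H^1(\cP',\cE(0))$. This module has finite length, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lambda}]
By Theorem \ref{thm:finite} we can blow up all points of $\Sigma\setminus\{o\}$. Let $\cP$ be the resulting line model and put $\cE=\cE^0$. No closed point of $\cP$ is proper. By Proposition \ref{prop:stop} and \eqref{eq:refl}, the sheaf $\cE$ has a filtration with quotients $\cO(L_j)$, and every closed point of $\cP$ is $0$-rational.

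The module $H^1(\cX,\cO_\cX)$ does not depend on the regular model, so we may assume that $\cX$ dominates $\cY$. The components of $\cX_k$ induce valuations of $F$ whose residue fields are transcendental over $k$. These belong to components of some line model over $\cP$ \cite[Theorem 8.3.26]{Liu}. By Zariski's main theorem, the normalisation $\cY'$ of that line model dominates $\cX$. By \eqref{eq:leray} the maps
\[
H^1(\cY,\cO_\cY)\to H^1(\cX,\cO_\cX)\to H^1(\cY',\cO_{\cY'})
\]
are injective, and by $0$-rationality their composite is bijective. Thus
\begin{equation}\label{eq:H1}
H^1(\cX,\cO_\cX)=H^1(\cP,\cE).
\end{equation}

Let $H$ be a finitely generated $R$-module with a chosen basis of $H\otimes K$. If $\det(H/H_{\rm tors})$ is generated by $\pi^{-e}$ times the exterior product of the basis, put $\vol H=e+\len H_{\rm tors}$. This is additive in short exact sequences with compatible bases.

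For $H^1(C,\cO_C)$ we take the \v Cech classes $b_j/x^{i+1}$, which up to sign are dual to the $\omega_{ij}$. Since $H^0(\cX,\omega_{\cX/R})=\Hom_R(H^1(\cX,\cO_\cX),R)$, we have $\vol H^1(\cX,\cO_\cX)=v(\lambda_C)+\tau$. Moreover $L_0=0$ and $H^1(\cP,\cO)=0$, while $H^0(\cP,\cO(L_j))=0$ for $j\ge1$. So \eqref{eq:H1} gives
\[
v(\lambda_C)+\tau=\sum_{j=1}^{n-1}\vol H^1(\cP,\cO(L_j)).
\]
On $\PP^1_R$ the module $H^1(\cO(L_j))$ is free on the classes $\pi^{-\fl{t_j(o)}}b_j/x^{i+1}$. Its volume is therefore $(d_j-1)\fl{t_j(o)}$. By \eqref{eq:leray} and \eqref{eq:binom}, blowing up a point $Q$ adds $\binom{m_j(Q)}2$ to this volume. Summing over $\Sigma\setminus\{o\}$ gives \eqref{eq:main}.
\end{proof}

\section{A Basis for $H^0(\cX,\omega_{\cX/R})$}\label{sec:basis}

We keep the line model $\cP$ of the last proof. The main input is \eqref{eq:H1}, which says that integrality can be tested on $\Sigma$. The rest is linear algebra.

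For $\eta\in H^0(C,\Omega_{C/K})$ put $T_{\xi,j}(\eta)=\Tr(s_{\xi,j}\,\eta/dx)\in F$. For each $\xi\in\Sigma$ fix a \emph{centre}, that is, a free point of $E_\xi\subset\cP$ that lies on no horizontal pole of the functions $T_{\xi,j}(\omega_r)$. Let $(u,w)$ be parameters at the centre. The completed local ring is free over $R[[w]]$ with basis $1,u,\dots,u^{N_\xi-1}$. So there is a unique expansion
\begin{equation}\label{eq:taylor}
u^{\kappa_\xi-\fl{t_j(\xi)}}\,T_{\xi,j}(\eta)=\sum_{0\le i<N_\xi}\ \sum_{l\ge0}\ell_{\xi,j,i,l}(\eta)\,u^iw^l
\end{equation}
with coefficients in $K$. The linear forms $\ell_{\xi,j,i,l}$ are the \emph{Taylor coefficients}. The left hand side of \eqref{eq:taylor} has $v_\xi\ge0$ if and only if all its coefficients lie in $R$. Hence $e(\eta)=-\min_\ell v(\ell(\eta))$.

\begin{proof}[Proof of Theorem \ref{thm:basis}]
By \eqref{eq:H1} and duality on $\cX$ and on $\cP$,
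\[
H^0(\cX,\omega_{\cX/R})=\Hom_R(H^1(\cP,\cE),R)=\Hom(\cE,\omega_{\cP/R}).
\]
Here $\eta$ corresponds to the map $s\mapsto\Tr(s\,\eta/dx)\,dx$. Both sheaves are locally free. So a map on the generic fibre extends to $\cP$ if and only if it extends at the generic point of each $E_\xi$. At that point $\cE$ has the basis $u^{-\fl{t_j(\xi)}}s_{\xi,j}$, and $\omega_{\cP/R}$ is generated by $u^{-\kappa_\xi}dx$. This proves the first assertion. Equivalently, a form is integral if and only if all its Taylor coefficients lie in $R$.

By induction, the matrix $(\ell_i(\mu_{i'}))_{i,i'<r}$ is triangular, with entries in $R$ and units on the diagonal. In particular $\eta_r$ exists and is unique. For $r=g$ we obtain a matrix in $\mathrm{GL}_g(R)$. The $\mu_r$ are integral. If $\eta=\sum z_r\mu_r$ is integral, then all $\ell_i(\eta)$ lie in $R$, and therefore so do all $z_r$.
\end{proof}

Finally, let $C$ be given by $y^n=f(x)$ with $f$ separable and $p\nmid n$. After rescaling $x$ we may assume that the roots of $f$ are integral over $R$. They may generate a wildly ramified extension. For $\xi\in\Sigma$ choose a monic polynomial $\phi_\xi\in R[x]$ whose zeros form a curve on $\cP$ that meets the special fibre only at a free point of $E_\xi$, and transversally. Then $\deg\phi_\xi=N_\xi$. The next argument parallels the construction of integral bases from products of Okutsu polynomials in \cite{Sta}.

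\begin{cor}\label{cor:tame}
For $1\le j<n$ and $0\le i\le d_j-2$ put
\[
e_{ij}=\min_h\ \max_{\xi\in\Sigma}\left\lceil\frac{\fl{j\,v_\xi(f)/n}-\kappa_\xi-v_\xi(h)}{N_\xi}\right\rceil,
\]
where $h$ runs over the finitely many products of the $\phi_\xi$ that have degree $i$. Let $h_{ij}$ attain the minimum. Then the forms $\pi^{e_{ij}}h_{ij}(x)\,dx/y^j$ are an $R$-basis for $H^0(\cX,\omega_{\cX/R})$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:super} we can take $s_{\xi,j}=y^j$. Theorem \ref{thm:basis} then shows that the lattice is the direct sum of its intersections with the spaces $K[x]\,dx/y^j$, and that the inner maximum is $e(h\,dx/y^j)$. A lattice of polynomials has a basis consisting, in each degree, of an element whose leading coefficient has least valuation. So it suffices to show that the minimum does not change when $h$ runs over all monic polynomials of degree $i$.

For this we find, for each monic irreducible $h$, a product $\phi$ of the same degree with $v_\xi(\phi)\ge v_\xi(h)$ for all $\xi\in\Sigma$. The point $E_o\cap E_\infty$ has sizes $d_j-j\deg f/n<1$, so no vertex of $\Sigma$ lies above it. If the roots of $h$ are not integral, then $v_\xi(h)<0$ for all $\xi\in\Sigma$, and we take $\phi=\phi_o^{\deg h}$.

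Otherwise let $n_\xi$ be the intersection number of $E_\xi$ with the closure of the zeros of $h$, and take $\phi=\prod\phi_\xi^{n_\xi}$. Then $\deg\phi=\sum n_\xi N_\xi=\deg h$. The vertical part of $\dv(h/\phi)$ has intersection number zero with every $E_\xi$, so it is a rational multiple of the special fibre. It is zero because $v_o(h)=v_o(\phi)=0$.
\end{proof}

\end{document}
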